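\documentclass[twocolumn,pra,amsmath,amssymb]{revtex4-2}
\usepackage{braket}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dphi}{\Delta\phi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Quantum limits to the probing of noise correlations in photon polarisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Zeno and anti-Zeno effects allow a single photon to reveal the sign of the temporal correlations of polarisation noise. We determine how precisely such correlations can be measured when arbitrary control, ancillas and feedback are allowed. For $N$ Markov-correlated rotations by $\pm\dphi$, we prove a closed-form bound on the Fisher information about the correlation parameter $\C$. It holds at every noise strength and is asymptotically attained for both weak and slow noise. For weak noise the optimum is $4N\dphi^2/[(1-\C^2)(1-|\C|)^2]$. A single photon reaches it, gaining a factor of 16 over the best anti-Zeno probe at $\C=-0.6$. For Gaussian noise with a positive spectrum and summable correlations, we prove a nonperturbative bound in the form of a spectral overlap, and attain it at weak noise for any number of parameters at once. This bound involves the Hilbert transform of the spectrum, and can exceed the best decay-rate measurement by an arbitrarily large factor.
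\end{abstract}

\maketitle

\section{Introduction}

Frequent measurements can slow the decay of a quantum state, which is the quantum Zeno effect (QZE), or hasten it, which is the anti-Zeno effect (AZE). The Kofman-Kurizki (KK) formula \cite{KK,KKO} decides between the two. For weak noise acting at intervals $\tau$, it gives the decay rate $\gamma$ as
\begin{equation}
\gamma\tau=\int_{-\pi}^{\pi}d\omega\,F(\omega)S(\omega),
\label{KK}
\end{equation}
where $S$ is the noise spectrum, $F$ is the normalised spectrum of the control, and $\omega$ is in units of $1/\tau$.

Frequent measurements can therefore serve as noise sensors \cite{Muller,Do,Virzi,Virzi2}. Virz\`i \emph{et al.} \cite{Virzi} showed with single photons that correlated polarisation jumps produce the QZE, and anticorrelated jumps the AZE. Their experiment identifies the sign of the correlations. It does not tell how precisely they can be measured, or whether another probe would do better.

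These questions have partial answers. The precision of a dephasing qubit has been optimised over interaction times \cite{Benedetti} and control spectra \cite{Zwick}. For white noise, limits valid under arbitrary control are known, and in broad classes of problems rapid measurement and reset is optimal \cite{Sekatski,Gardner,Wang,Brady}. For coloured noise, Ref.~\cite{Wang} treats power-law spectra under prescribed pulse sequences. Ng \emph{et al.} \cite{Ng} bound the information on a Gaussian spectrum, assuming that the quantum covariance of the coupling operator does not depend on the noise. This holds for linear sensors but fails for a controlled qubit. General correlated models can be treated numerically \cite{Kurdzialek,Das}. In particular, Ref.~\cite{Kurdzialek} gives semidefinite-programming bounds, not guaranteed to be tight, and applies them to phase estimation under the same jump noise as in Ref.~\cite{Virzi}. The recent analytic bounds of Refs.~\cite{Riberi,Roda} concern a signal hidden in correlated noise, rather than the correlations themselves.

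Here we obtain closed-form limits on the estimation of noise correlations, valid for all protocols and noise strengths, and show that they are exact for weak noise. For the noise of Ref.~\cite{Virzi}, the optimal probe is a single photon. For general Gaussian noise, the optimal probe must also read the noise-induced frequency shift, which Eq.~\eqref{KK} omits. Sekatski and Perarnau-Llobet \cite{Sekatski} found that this (Lamb) shift can assist thermometry and included it in upper bounds derived from a Markovian master equation. Our bounds need no master equation, and they fix the contribution of the shift exactly.

\section{Theoretical Model}

As in Ref.~\cite{Virzi}, the noise acts in $N$ consecutive blocks. The $k$-th block applies
\begin{equation}
U(\phi_k)=e^{-i\phi_kQ},
\end{equation}
where $\phi_k$ is a random angle and $Q=\sigma_y$ for one photon with polarisation states $\ket H,\ket V$. Our upper bounds use only $Q=Q^\dagger$ and $\|Q\|\le1$. If $m$ photons cross a block together, they hold with all angles multiplied by $m$. Each jump acts once, so a noise realisation cannot be replayed.

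In Ref.~\cite{Virzi} every block ends with the partial polariser
\begin{equation}
\Pi=\ket H\!\bra H+\theta\ket V\!\bra V,\qquad 0\le\theta\le1.
\label{Pi}
\end{equation}
We allow instead any input state and any operations between the blocks, with ancillas of any finite dimension. Measurements, feedback and absorption can be made unitary by enlarging the ancilla. The output is then $\rho=\E\ket\psi\!\bra\psi$, where $\E$ is the noise average and
\begin{equation}
\psi=W_N\psi_0,\qquad W_k=V_kU(\phi_k)\cdots V_1U(\phi_1).
\label{protocol}
\end{equation}
The state $\psi_0$ and the unitaries $V_k$ do not depend on the unknown parameters.

A prime denotes the derivative with respect to the unknown parameter, or along a unit vector in parameter space if there are several. Any measurement has Fisher information $I\le J$, where
\begin{equation}
J=\sup_{A=A^\dagger}\frac{(\tr A\rho')^2}{\tr A^2\rho}
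\label{QFI}
\end{equation}
is the quantum Fisher information. An unbiased estimator has variance at least $1/J$ \cite{BC}. Information adds over independent runs, so the figure of merit is the information per block. We now state the bounds for two classes of noise. The proofs are in the Appendix.

\subsection{Two-valued jumps}

Let $\phi_k=s_k\dphi$ with $s_k=\pm1$. The first sign is uniformly random, and
\begin{equation}
\Pr(s_{k+1}|s_1,\dots,s_k)=\tfrac12(1+\C s_ks_{k+1}).
\label{chain}
\end{equation}
This is the noise of Ref.~\cite{Virzi}. We estimate $\C$ at known $\dphi$, and write $c=|\C|<1$. Our first result is that \emph{every protocol, for every $N$ and $\dphi$, obeys}
\begin{equation}
J\le\frac{(N-1)\,\mu^2}{1-\C^2},
\label{main1}
\end{equation}
\emph{where}
\begin{equation}
\mu^2=\begin{cases}
\dfrac{\sin^22\dphi}{1+c^2-2c\cos2\dphi},&2\dphi<\arccos c,\\[2ex]
1,&\text{otherwise.}
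\end{cases}
\label{mu}
\end{equation}
An observer who saw every sign would have the information $(N-1)/(1-\C^2)$. Thus $\mu^2$ bounds the fraction of it that a probe can collect.

In both cases of Eq.~\eqref{mu}, $\mu\le2\dphi/(1-c)$. Hence
\begin{equation}
\frac JN\le J_*\equiv\frac{4\dphi^2}{(1-\C^2)(1-|\C|)^2}.
\label{Jstar}
\end{equation}

This also limits the sign diagnosis of Ref.~\cite{Virzi}. The Bures angle between the outputs for $\C=\pm c$ is at most $\frac12\int_{-c}^c\sqrt J\,d\C$, and their trace distance is at most the sine of that angle \cite{BC,NC}. Telling them apart with mean error probability $p_e<1/2$ therefore requires
\begin{equation}
N\ge\frac{\arcsin^2(1-2p_e)}{4\dphi^2\big[\sqrt{(1+c)/(1-c)}-1\big]^2}.
\end{equation}

\subsection{Gaussian jumps}

Now let $\phi_k$ be a stationary zero-mean Gaussian sequence with $R_m=\E[\phi_k\phi_{k+m}]$. We assume that $\|R\|_1=\sum_m|R_m|$ is finite, and that $R$ is continuously differentiable in the parameters with respect to this norm. Define
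\begin{equation}
Z(\omega)=R_0+2\sum_{m\ge1}R_me^{im\omega}=S(\omega)+i\Lambda(\omega).
\end{equation}
The real part $S$ is the noise spectrum, which we assume to be positive at all frequencies. The imaginary part $\Lambda$ is its Hilbert transform.

Our second result is that \emph{every protocol has a control spectrum $F\ge0$, with $\int F\,d\omega\le1$, such that}
\begin{equation}
\frac JN\le\int_{-\pi}^{\pi}d\omega\,F(\omega)K(\omega),\qquad
K=\frac{S'^2+\Lambda'^2}{S}.
\label{main2}
\end{equation}
In particular, $J\le N\max_\omega K$. Equation~\eqref{main2} has the overlap form of the KK formula, but holds at any noise strength and for any $N$. The function $F$, given in Eq.~\eqref{F}, is the same for all directions in parameter space. Equation~\eqref{main2} therefore bounds the whole Fisher matrix.

The term $\Lambda'^2$ is out of reach in short runs, because \emph{every protocol also obeys}
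\begin{equation}
\frac JN\le\max_\omega\frac{S'^2}{S}+16N\|R'\|_1^2.
\label{short}
\end{equation}
To describe weak noise, we set $R\propto\dphi^2$ and keep its shape fixed. The last term is then $O(N\dphi^4)$. Independent runs with $N\dphi^2\ll1$ thus yield at most $\max S'^2/S$ per block to leading order, whatever entanglement they use. The same limit applies to counting decay events at the rate \eqref{KK}, since $\tau\gamma'^2/\gamma\le\int FS'^2/S\,d\omega$ by the Cauchy-Schwarz inequality.

\section{Optimal Protocols}

\subsection{Two-valued jumps}

Send one $\ket H$ photon through all the blocks and measure it in the $H/V$ basis. For $\C\ge0$ apply no control. For $\C<0$ insert a half-wave plate $\sigma_z$ after each block, which amounts to setting $\theta=-1$ in Eq.~\eqref{Pi}. This is the usual echo sequence: it reverses every second jump and so turns $\C$ into $-\C$. With $N=\lceil1/\dphi\rceil$, the Appendix shows that
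\begin{equation}
\frac IN\ge J_*\left[1-O\!\left(\frac{\dphi}{1-c}\right)\right],
\label{attain1}
\end{equation}
with an absolute implied constant. Hence \emph{$J_*$ is the exact weak-noise limit}, and neither entanglement nor feedback improves on a single photon at leading order.

We can now assess the probe of Ref.~\cite{Virzi}. In its weak-noise rate equations, the polarisation flips at the rate $\gamma=(\dphi^2/\tau)(1+\C\theta)/(1-\C\theta)$, and the absorption rate is independent of $\C$. The flips form a Poisson process, so within that description
\begin{equation}
\frac IN\le\frac{\tau\gamma'^2}{\gamma}=\frac{4\dphi^2\theta^2}{(1-\C\theta)^3(1+\C\theta)}.
\label{zeno}
\end{equation}
This increases with $\theta$, since its logarithmic derivative is $2(1+u+u^2)/[\theta(1-u^2)]>0$ with $u=\C\theta$. For $\C\ge0$ it reaches $J_*$ only as $\theta\to1$. For $\C<0$ it falls short of $J_*$ by at least the factor
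\begin{equation}
\left(\frac{1+|\C|}{1-|\C|}\right)^2.
\end{equation}
At the value $\C=-0.6$ used in Ref.~\cite{Virzi}, this factor is 16. Part of the gain survives with only the seven blocks of that experiment. To lowest order, Eq.~\eqref{lowest} gives $I\approx83\dphi^2$ for $\theta=-1$ and $I\approx12\dphi^2$ for $\theta=1$.

The bound \eqref{main1} is also reached away from weak noise. For $\dphi\le\pi/4$, send a fresh $\ket H$ photon through each block and attenuate its $H$ amplitude by $\tan\dphi$. This is unambiguous state discrimination \cite{Huttner}. The photon survives with probability $\eta=2\sin^2\dphi$, independently of $s_k$, in a state proportional to $\ket H+s_k\ket V$ that reveals $s_k$. The product of two signs observed a distance $d$ apart has mean $\C^d$. Summing over consecutive observations gives
\begin{equation}
I=\sum_{d=1}^{N-1}(N-d)\,\eta^2(1-\eta)^{d-1}\frac{d^2\C^{2d-2}}{1-\C^{2d}}.
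\end{equation}
At $\dphi=\pi/4$ this equals the bound \eqref{main1} for all $N$ and $\C$. At any fixed $0<\dphi\le\pi/4$, letting $N\to\infty$ and then $c\to1$ gives $(1-\C^2)I/N\to\sum_dd\,\eta^2(1-\eta)^{d-1}=1$. The bound is therefore asymptotically exact for slowly decorrelating noise as well.

\subsection{Gaussian jumps}

Place a retarder $e^{-i\omega\sigma_z/2}$, with $0<\omega<\pi$, after each block. This is a discrete form of spin locking \cite{Yan}. For weak noise, $n$ blocks flip the polarisation with probability $(1-e^{-2nS(\omega)})/2$ and add a relative phase $n\Lambda(\omega)$ between $\ket H$ and $\ket V$.

Both quantities can be read at once. Send $M$ photons through consecutive windows of $n$ blocks, each paired with an ancilla qubit that reveals whether it has flipped. Prepare the $M$ pairs in a spin-squeezed state \cite{KU}. The number of flips supplies the information $S'^2/S$ per block, and the phase of the unflipped pairs supplies $\Lambda'^2/S$. The idea of combining a code with squeezing comes from channel estimation with uncorrelated noise \cite{ZJ}.

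Dividing the photons among several frequencies gives the converse of Eq.~\eqref{main2}. \emph{For every probability density $F$, every $\epsilon>0$ and all sufficiently small $\dphi$, there are an $N$, a protocol and a single measurement for which}
\begin{equation}
\frac IN\ge\int_{-\pi}^{\pi}d\omega\,F(\omega)K(\omega)-\epsilon\dphi^2
\label{attain2}
\end{equation}
\emph{in all parameter directions.} Equations~\eqref{main2} and \eqref{attain2} thus determine all weak-noise trade-offs between parameters, including the cost of an unknown noise amplitude.

For $R_m=\dphi^2\C^{|m|}$ one finds
\begin{equation}
K(\omega)=\frac{4\dphi^2}{(1-\C^2)\,|1-\C e^{i\omega}|^2}.
\end{equation}
The maximum is again $J_*$. It lies at $\omega=0$ or $\pi$, where $\Lambda$ vanishes, so a decay measurement suffices.

Other spectra behave differently. Let $R_0=\dphi^2$, $R_{\pm1}=\C\dphi^2$ and $R_{\pm2}=r\dphi^2/2$, with $0<r<1$ known and no further correlations. At $\C=0$, where the sign of the correlation is hardest to detect, $S=\dphi^2(1+r\cos2\omega)$ and $Z'=2\dphi^2e^{i\omega}$. Hence
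\begin{equation}
\max_\omega K=\frac{4\dphi^2}{1-r},\qquad
\max_\omega\frac{S'^2}{S}=\frac{4\dphi^2}{1+r}.
\label{example}
\end{equation}
The ratio diverges as $r\to1$. The optimal frequency is $\pi/2$, where the decay rate does not depend on $\C$ at all.

The divergence does not require entanglement. One diagonally polarised photon without an ancilla obtains $\Lambda'^2/(2eS)$ per block (see the Appendix). In this example it beats every decay-rate measurement once $(1+r)/(1-r)>2e$, which holds for $r\ge0.69$.

\section{Discussion}

We have turned the sign diagnosis of Ref.~\cite{Virzi} into an optimal measurement. Equation~\eqref{main1} limits every probe of two-valued jumps, and single photons reach it for weak noise and for slow noise. For Gaussian jumps, Eqs.~\eqref{main2} and \eqref{attain2} solve the weak-noise problem for any number of parameters. Two consequences follow.

1) \emph{Selective measurements are not the optimal control.} Scanning $\theta$ reveals the sign of $\C$ without knowledge of $\dphi$. Once $\dphi$ is calibrated, absorption only lowers the information \eqref{zeno}. For anticorrelated noise, the polarisers should be replaced by wave plates.

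2) \emph{Decay rates do not exhaust the information in coloured noise.} Equation~\eqref{example} shows that repeated short runs, optimal in the white-noise problems of Refs.~\cite{Gardner,Wang}, can be arbitrarily far from optimal, even if each lasts many correlation times. It also shows that the assumption of Ref.~\cite{Ng} cannot be dropped, since the bound derived there would imply $J\le N\max S'^2/S$ for a qubit.

The results are theoretical. The upper bounds cover loss and imperfect control, but attaining them requires ideal components. As usual in local estimation, the optimal settings depend on a preliminary estimate of the parameters. We have not determined the exact optimum at intermediate noise strength, nor treated spectra with zeros or general non-Gaussian noise.

\appendix*
\section{Derivation of the limits and of their attainment}

Both upper bounds use a form of the purification method \cite{FI,Escher}. Suppose that a random vector $\chi$ satisfies
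\begin{equation}
\tr A\rho'=\re\E\braket{A\psi|\chi}\quad\text{for all }A=A^\dagger.
\label{chi}
\end{equation}
Then Eq.~\eqref{QFI} and the Cauchy-Schwarz inequality give
\begin{equation}
J\le\E\|\chi\|^2.
\label{CS}
\end{equation}

\subsection*{Upper bound for two-valued jumps}

We first bound $J$ by what the probe knows about the current sign. Put $\xi_{k+1}=s_{k+1}-\C s_k$. Given $s_1,\dots,s_k$, this variable has mean zero and variance $1-\C^2$. The logarithmic derivative of Eq.~\eqref{chain} is $s_k\xi_{k+1}/(1-\C^2)$, so
\begin{equation}
(1-\C^2)\tr A\rho'=\sum_{k=1}^{N-1}\E\big[s_k\xi_{k+1}\braket{\psi|A|\psi}\big].
\label{score}
\end{equation}
Let $\psi_k=W_k\psi_0$ and $W_{>k}=W_NW_k^\dagger$. The latter depends only on $s_{k+1},\dots,s_N$. Since
\begin{equation}
\Pr(s_{k+1}|s_k)\,\xi_{k+1}=\tfrac12(1-\C^2)\,s_{k+1},
\end{equation}
the Hermitian operator
\begin{equation}
B_k=\E\big[\xi_{k+1}W_{>k}^\dagger AW_{>k}\,\big|\,s_1,\dots,s_k\big]
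\end{equation}
does not depend on $s_1,\dots,s_k$.

Let $\rho_k^\pm$ be the average of $\ket{\psi_k}\!\bra{\psi_k}$ given $s_k=\pm1$. Set $\rho_k=(\rho_k^++\rho_k^-)/2$ and $M_k=(\rho_k^+-\rho_k^-)/2$. The support of $M_k$ lies in that of $\rho_k$, so $M_k=(L_k\rho_k+\rho_kL_k)/2$ for some Hermitian $L_k$. The $k$-th term of Eq.~\eqref{score} equals
\begin{align}
\tr B_kM_k&=\re\E\braket{\psi_k|B_kL_k|\psi_k}\nonumber\\
&=\re\E\big[\xi_{k+1}\braket{A\psi|W_{>k}L_k\psi_k}\big].
\end{align}
Thus Eq.~\eqref{chi} holds with
\begin{equation}
\chi=\frac1{1-\C^2}\sum_{k=1}^{N-1}\xi_{k+1}W_{>k}L_k\psi_k.
\end{equation}
For $j<k$, the unitary $W_{>k}$ cancels in the inner product of the $j$-th and $k$-th terms. What remains is $\xi_{k+1}$ times a function of $s_1,\dots,s_k$, which averages to zero. Therefore
\begin{equation}
J\le\frac1{1-\C^2}\sum_{k=1}^{N-1}m_k^2,
\label{summ}
\end{equation}
where $m_k^2=\tr\rho_kL_k^2=\tr L_kM_k$.

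It remains to show $m_k\le\mu$. Let
\begin{equation}
\alpha_k=\arccos\tr\Big|\sqrt{\rho_k^+}\sqrt{\rho_k^-}\Big|
\end{equation}
be the Bures angle. This is a metric and cannot increase under a channel \cite{NC}. By Uhlmann's theorem, $\rho_k^\pm$ have purifications
\begin{equation}
u^\pm=\cos(\alpha_k/2)\,e_0\pm\sin(\alpha_k/2)\,e_1
\end{equation}
with $e_0,e_1$ orthonormal. Writing $\ell=\braket{e_0|L_k|e_1}$, the two expressions for $m_k^2$ give
\begin{align}
m_k^2&=\cos^2\tfrac{\alpha_k}2\|L_ke_0\|^2+\sin^2\tfrac{\alpha_k}2\|L_ke_1\|^2\ge|\ell|^2,\nonumber\\
m_k^2&=\sin\alpha_k\,\re\ell.
\end{align}
Hence $m_k\le\sin\alpha_k$.

Given $s_{k+1}=\pm1$, the state entering block $k+1$ is $\rho_k\pm\C M_k$. These two states are partial traces of mixtures of $u^+$ and $u^-$. On the span of $e_0,e_1$, the mixtures have Bloch vectors $(\pm\C\sin\alpha_k,0,\cos\alpha_k)$. For qubit states $\varrho,\varsigma$, the squared fidelity is $\tr\varrho\varsigma+2\sqrt{\det\varrho\det\varsigma}$, which here equals $1-\C^2\sin^2\alpha_k$. The angle between the entering states is therefore at most $\arcsin(c\sin\alpha_k)$.

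Assume $2\dphi<\arccos c$, since otherwise $m_k\le1$ suffices. Every unit vector has $\re\langle U(\pm\dphi)\rangle\ge\cos\dphi$, so the block moves each state by an angle of at most $\dphi$. The unitary $V_{k+1}$ preserves angles. The triangle inequality gives
\begin{equation}
\alpha_{k+1}\le\arcsin(c\sin\alpha_k)+2\dphi,\qquad\alpha_1\le2\dphi.
\end{equation}
The right side is nondecreasing in $\alpha_k\in[0,\pi/2]$. It has a fixed point $\alpha_*\in[2\dphi,\pi/2)$, given by
\begin{equation}
\tan\alpha_*=\frac{\sin2\dphi}{\cos2\dphi-c}.
\end{equation}
By induction $\alpha_k\le\alpha_*$, so $m_k\le\sin\alpha_*=\mu$. Equation~\eqref{summ} now proves Eq.~\eqref{main1}.

\subsection*{Information in a single photon}

The wave plates reduce the problem to $\C=c\ge0$. Take $\dphi\le\pi/4$ and put $a=\sin2\dphi$, $b=\cos2\dphi$. The probability $P$ of the outcome $V$ satisfies
\begin{equation}
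1-2P=\re\E\prod_k(b+ias_k)=\sum_{m}(-a^2)^mb^{N-2m}g_m,
\label{P}
\end{equation}
where $g_m=\sum_{i_1<\dots<i_{2m}}\E[s_{i_1}\cdots s_{i_{2m}}]$. The products $s_ks_{k+1}$ are independent with mean $c$, so each summand is $\prod_{l=1}^m c^{i_{2l}-i_{2l-1}}$. In particular,
\begin{equation}
g\equiv g_1=\sum_{d=1}^{N-1}(N-d)c^d.
\end{equation}
Every term of $g_m$ occurs $m!$ times in $g^m$, and all terms have positive coefficients. Hence $0\le g_m'\le g^{m-1}g'/(m-1)!$. Differentiating Eq.~\eqref{P} and dropping the favourable terms with odd $m\ge3$ gives
\begin{equation}
2P'\ge a^2g'\,[\,b^{N-2}-\sinh(a^2g)\,].
\end{equation}
Moreover, $g\le Nc/(1-c)$, and
\begin{align}
P&\le\dphi^2(N+2g)\le N\dphi^2\,\frac{1+c}{1-c},\\
g'&\ge\sum_{d=1}^\infty(N-d)\,d\,c^{d-1}=\frac N{(1-c)^2}-\frac{1+c}{(1-c)^3}.
\end{align}
Since $I\ge P'^2/P$, we obtain
\begin{align}
\frac I{NJ_*}\ge{}&\Big(\frac a{2\dphi}\Big)^4\Big[1-\frac2{N(1-c)}\Big]^2\nonumber\\
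&\times\Big[b^{N-2}-\sinh\frac{a^2Nc}{1-c}\Big]^2
\end{align}
whenever both square brackets are positive. As $b^{N-2}\ge1-2N\dphi^2$, the choice $N=\lceil1/\dphi\rceil$ proves Eq.~\eqref{attain1}.

At fixed $N$, Eq.~\eqref{P} also gives
\begin{equation}
I=\frac{4\dphi^2g'^2}{N+2g}+O(\dphi^4),
\label{lowest}
\end{equation}
where the polynomials $g,g'$ are evaluated at $\theta\C$ for $\theta=\pm1$.

\subsection*{Upper bounds for Gaussian jumps}

As in Ref.~\cite{Ng}, we represent a change of the parameters by a linear filter acting on the noise. The new step is to choose a filter whose output is independent of all earlier jumps.

Let $D_m$ be any real summable sequence with $D_m+D_{-m}=R_m'$, and let $\hat D(\omega)=\sum_mD_me^{im\omega}$. Use the spectral representation $\phi_k=\int e^{ik\omega}d\zeta(\omega)$, with $\E|d\zeta|^2=S\,d\omega/2\pi$, to define $a_k=\int e^{ik\omega}(\hat D/S)\,d\zeta$. The $a_k$ are real and jointly Gaussian with the jumps, and
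\begin{align}
\E[a_k\phi_j]&=D_{j-k},\nonumber\\
\E[a_ka_l]&=\int\frac{d\omega}{2\pi}\,e^{i(k-l)\omega}\frac{|\hat D|^2}S.
\end{align}
Put $f=\braket{\psi|A|\psi}$ and $\partial_k=\partial/\partial\phi_k$. All derivatives of $f$ are bounded. Price's formula \cite{Price} for the derivative of a Gaussian average, followed by Gaussian integration by parts, gives
\begin{equation}
(\E f)'=\frac12\sum_{j,k}R'_{j-k}\,\E\,\partial_j\partial_kf=\sum_k\E[a_k\partial_kf].
\end{equation}
Now $\partial_k\psi=-iW_NQ_k\psi_0$, where $Q_k=W_{k-1}^\dagger QW_{k-1}$ and $W_0=1$. Thus Eq.~\eqref{chi} holds with $\chi=-2iW_N\sum_ka_kQ_k\psi_0$, and
\begin{equation}
J\le4\sum_{k,l}\E[a_ka_lh_{kl}],\quad h_{kl}=\re\braket{\psi_0|Q_kQ_l|\psi_0}.
\end{equation}
Two more integrations by parts turn this into
\begin{align}
J\le{}&N\int d\omega\,F\,\frac{|2\hat D|^2}S\nonumber\\
&+4\sum_{i,j,k,l}D_{i-k}D_{j-l}\,\E\,\partial_i\partial_jh_{kl},
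\label{general}
\end{align}
where
\begin{equation}
F(\omega)=\frac1{2\pi N}\,\E\Big\|\sum_{k=1}^Ne^{ik\omega}Q_k\psi_0\Big\|^2.
\label{F}
\end{equation}
By Parseval's identity, $\int F\,d\omega=N^{-1}\sum_k\E\|Q_k\psi_0\|^2\le1$.

Choose $D_m=0$ for $m<0$, $D_0=R_0'/2$ and $D_m=R_m'$ for $m>0$. Then $2\hat D=Z'$. If $k\le l$, the function $h_{kl}$ depends only on the $\phi_j$ with $j<l$, and for these $D_{j-l}=0$. The case $k>l$ is symmetric. The second line of Eq.~\eqref{general} therefore vanishes identically, which proves Eq.~\eqref{main2}.

Choose instead $D_m=R_m'/2$, so that $2\hat D=S'$. The Leibniz rule gives $\|\partial_iQ_k\|\le2$ and $\|\partial_i\partial_jQ_k\|\le4$, hence $|\partial_i\partial_jh_{kl}|\le16$. The second line of Eq.~\eqref{general} is then at most $16N^2\|R'\|_1^2$, which proves Eq.~\eqref{short}.

\subsection*{Polarisation evolution under weak Gaussian noise}

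We need a discrete version of the weak-coupling limit \cite{Davies} that includes parameter derivatives. Fix $M$ and $t>0$, set $n=\lfloor t/\dphi^2\rfloor$ and $N=Mn$, and let $\dphi\to0$. Each photon crosses its own window of the same noise sequence, with a fixed retardance $\omega\in(0,\pi)$ that may differ between photons.

In the frame of the retarders, block $k$ acts on the photon present as $e^{\phi_k\mathcal Q_k}$, where
\begin{equation}
\mathcal Q_k=-i[\beta e^{i\omega k}+\beta^\dagger e^{-i\omega k},\,\cdot\,],\quad\beta=-i\ket H\!\bra V.
\end{equation}
This map has norm at most 2 with respect to the trace norm. By Wick's theorem, the averaged channel on all the photons is
\begin{equation}
\mathcal E=\sum_{m\ge0}\frac1{m!}\,\mathcal T\Big[\frac12\sum_{j,k}R_{j-k}\mathcal Q_j\mathcal Q_k\Big]^m,
\end{equation}
with $\mathcal T$ denoting time ordering. The $m$-th term is absolutely bounded by $(2N\|R\|_1)^m/m!$. Its derivative has the same bound with one factor $\|R\|_1$ replaced by $m\|R'\|_1$. Since $N\dphi^2\le Mt$, dominated convergence lets us take the limit of both $\mathcal E$ and $\mathcal E'$ at fixed $m$ and fixed lags $j-k$.

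There are then $O(N^m)$ positions for the $m$ pairs, each with weight $O(N^{-m})$. Only $O(N^{m-1})$ of them have overlapping pairs or a pair that straddles two windows, so these drop out. In the rest, time ordering keeps each pair together. A pair $\mathcal Q_{k+d}\mathcal Q_k$ consists of a part independent of $k$ and parts proportional to $e^{\pm2i\omega k}$. The latter have bounded sums over any interval of $k$, so they drop out too. Summed over lags, the constant parts give
\begin{equation}
\mathcal L=-\tfrac12Z\,[\beta,[\beta^\dagger,\cdot\,]]-\tfrac12Z^*[\beta^\dagger,[\beta,\cdot\,]].
\end{equation}
The remaining ordered sums are Riemann sums for the exponential series. Hence $\mathcal E$ converges, together with its derivative, to the tensor product over photons of $\exp(t\mathcal L/\dphi^2)$.

Direct calculation gives $\mathcal L\beta=-Z\beta$, $\mathcal L\sigma_z=-2S\sigma_z$ and $\mathcal L1=0$. Write $x+iy=tZ(\omega)/\dphi^2$. The limiting channel multiplies $\ket H\!\bra V$ by $e^{-x-iy}$, and flips the polarisation with probability $q=(1-e^{-2x})/2$.

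Let a final retarder cancel the phase $y$ at the working point. A photon prepared with $\sigma_x=1$ and measured along $\sigma_y$ then yields $I=e^{-2x}y'^2$. At $x=1/2$ this is $\Lambda'^2/(2eS)$ per block, as stated in the main text.

\subsection*{Joint readout of the rate and the shift}

Encode qubit $j$ in photon $j$ and its ancilla, using the states $\ket H\ket0$ and $\ket V\ket1$. Let $X_j,Y_j$ be its Pauli operators, extended by zero outside this subspace. Let $\nu_j$ project onto the orthogonal complement, which signals a flip. After cancelling the phase, measure the commuting observables $\nu=\sum_j\nu_j$ and $T=\sum_jY_j$.

Consider first a common $\omega$. In the Heisenberg picture, restricted to encoded inputs, the limiting channel gives
\begin{gather}
\nu_j\mapsto q,\qquad Y_j^2\mapsto1-q,\nonumber\\
Y_j\mapsto e^{-x}(Y_j\cos\delta+X_j\sin\delta),
\end{gather}
where $\delta$ is the deviation of $y$ from its working value. Denote input averages by $\langle\cdot\rangle_0$ and suppose $\langle T\rangle_0=0$. Then $\nu$ is binomial with mean $Mq$. At the working point $\langle T\rangle=\langle\nu T\rangle=0$, and
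\begin{align}
\langle T\rangle'&=e^{-x}y'\big\langle\textstyle\sum_jX_j\big\rangle_0,\nonumber\\
\langle T^2\rangle&=Mq+e^{-2x}\langle T^2\rangle_0.
\end{align}
The two statistics are uncorrelated, so Bessel's inequality for the logarithmic derivative of the outcome distribution gives
\begin{equation}
I\ge\frac{Me^{-4x}x'^2}{q(1-q)}
+\frac{e^{-2x}y'^2\langle\sum_jX_j\rangle_0^2}{Mq+e^{-2x}\langle T^2\rangle_0}.
\label{moments}
\end{equation}

To choose the input, let $\ket l$ be the symmetric state in which $l$ qubits have $X_j=-1$. It has $\sum_jX_j=M-2l$. With suitable phases, the only nonzero elements of $T/\sqrt M$ connect $l$ and $l+1$, and equal $\sqrt{(l+1)(1-l/M)}$. On a fixed finite range of $l$, this operator tends to an oscillator quadrature as $M\to\infty$. Give the states $\ket l$ the amplitudes of a squeezed vacuum, truncated at large $l$ and normalised. Only even $l$ occur, so $\langle T\rangle_0=0$. As $M\to\infty$, $\langle\sum_jX_j\rangle_0/M\to1$, while the limit of $\langle T^2\rangle_0/M$ can be made as small as desired.

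The right side of Eq.~\eqref{moments} can thus be brought arbitrarily close, per photon, to
\begin{equation}
\frac{e^{-4x}x'^2}{q(1-q)}+\frac{e^{-2x}y'^2}q=\frac{t\,K(\omega)}{\dphi^2}\,[1+O(t)].
\end{equation}
Each photon uses $n\le t/\dphi^2$ blocks, so the information per block approaches $K(\omega)$ as $t\to0$. Neither the input nor the measurement depends on the parameter direction.

Finally, $K$ is even and continuous in $\omega$. The integral $\int FK\,d\omega$ is therefore approximated, uniformly in the direction, by a finite average over frequencies in $(0,\pi)$ with rational weights. Assign a separately squeezed group of photons to each frequency, with sizes proportional to the weights. The groups are independent in the limit, so their moment bounds add. These bounds are continuous in $\mathcal E$ and $\mathcal E'$, because the limiting covariance matrix of the statistics is nonsingular. Choosing in turn the frequencies, $t$, the squeezing, $M$ and $\dphi$ proves Eq.~\eqref{attain2}.

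\end{document}
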